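\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Abelian varieties of order $1$]{A short proof of the geometric decomposition of abelian varieties of order $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Nelly-Warady and Kedlaya found how each simple abelian variety over $\FF_2$ with exactly one rational point splits over $\overline{\FF}_2$, using a computer-assisted study of vanishing sums of sixteen roots of unity. We prove their theorem by hand. The point is to decide when a Frobenius eigenvalue lies in a cyclotomic field; this comes down to a congruence modulo $2$ and the fact that an open semicircle contains at most one cycle of the squaring map.
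\end{abstract}

\maketitle

\section{Introduction}

The \emph{order} of an abelian variety over a finite field is its number of rational points. Over $\FF_2$, infinitely many isogeny classes of simple abelian varieties have order $1$. Madan--Pal \cite{madan-pal} sorted them by constructing abelian varieties $A_1, A_2, \dots$, defined up to isogeny, such that each of these classes is a factor of exactly one $A_n$; the definition is given in \S\ref{sec:MP}. Robinson \cite{robinson} finished the decomposition of the $A_n$ over $\FF_2$. The decomposition over $\overline{\FF}_2$ was found by D'Nelly-Warady--Kedlaya \cite[Theorem~1.1]{dwk}.

Our purpose is to give a much simpler proof of this last result, which reads as follows.\footnote{In \cite{dwk}, the case $f=1$ is described by the condition that $n$ be a power of $2$ other than $4$. This must be read as excluding $n=1$: the surface $A_1$ is simple, but is geometrically isogenous to the square of an elliptic curve.} (The proof is completed in \S\ref{sec:decompositions}.)

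\begin{theorem}[D'Nelly-Warady--Kedlaya] \label{T:main}
Suppose that $A$ is a simple abelian variety of order $1$ over $\FF_2$, occurring as an isogeny factor of $A_n$. Then there is a simple abelian variety $B$ over $\overline{\FF}_2$ such that $A_{\overline{\FF}_2}$ is isogenous to $B^f$, with
\[
f = \begin{cases}
1 & \mbox{if $n = 2$, or $n = 2^m$ with $m \geq 3$,} \\
3 & \mbox{if $n = 7$,} \\
4 & \mbox{if $n = 30$,} \\
2 & \mbox{otherwise.}
\end{cases}
\]
\end{theorem}

The only earlier proof known to us is the original one. It expresses the condition that two Frobenius eigenvalues differ by a root of unity as an equation in three roots of unity. This equation is solved using the classification of minimal vanishing sums of weight at most $20$ \cite{relations}, a computer-assisted analogue modulo $2$, and machine computations of torsion closures as in \cite{space-vectors}. Dimensions up to $6$ are then read off from the LMFDB.

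We ask instead whether a single eigenvalue $\alpha$ lies in $\Qab$, the union of all cyclotomic fields. If it does not, then we know its minimal polynomial over $\Qab$, and comparing coefficients settles the problem (Lemma~\ref{L:noncyclotomic}). If it does, then in the ordinary case the Frobenius automorphism at $2$ attaches to $\alpha$ one of four quadratic integers $d$ (Lemma~\ref{L:four values}), and an argument about semicircles shows that $d$ determines $n$. So this case arises for at most four values of $n$, and four are easy to exhibit: $n = 3, 6, 7, 30$. No computer calculation, classification of vanishing sums, or irreducibility theorem is needed.

The same argument yields \cite[Corollary~1.2]{dwk}.

\begin{corollary} \label{C:main}
For $i=1,2$, let $X_i$ be a simple isogeny factor of $A_{n_i}$, and assume that $X_1$ and $X_2$ are not isogenous over $\FF_2$. Then $\Hom(X_{1,\overline{\FF}_2}, X_{2,\overline{\FF}_2}) \neq 0$ exactly when one of the sets $\{1,2,4\}$, $\{3,30\}$, $\{6,7\}$ contains both $n_1$ and $n_2$.
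\end{corollary}

As a further consequence, we recover Robinson's theorem in \S\ref{sec:additional}.

Several ingredients are due to others, although we include their proofs. The quadratic equation for the eigenvalues, the values of the slopes, and the use of slopes for $n = 2^m$ come from \cite[Lemmas~5.1, 4.3, 2.2]{dwk}. The shape of $\alpha$ found in Lemma~\ref{L:four values} can also be obtained from Cassels's list of cyclotomic integers whose conjugates all have absolute value less than $\sqrt{3}$ (\cite[Lemma~6]{cassels}; see \cite{bajpai} for a recent account and extension). Applying an automorphism which fixes the ideal of such an integer is a standard device in the theory of difference sets \cite{turyn}. Lemma~\ref{L:semicircle} is a known fact about Sturmian orbits \cite{bullett-sentenac}.

\section{Weil polynomials and the Honda--Tate theorem}

All algebraic numbers are taken inside $\CC$, and \emph{conjugate} means conjugate over $\QQ$. We use two theorems of Kronecker \cite{kronecker}. An algebraic integer whose conjugates all have absolute value $1$ is a root of unity; and an algebraic integer whose conjugates all lie in $[-2,2]$ is conjugate to $2\cos(2\pi/m)$ for some positive integer $m$.

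Let $A$ be an abelian variety of dimension $g$ over a field $\FF_q$ of characteristic $p$. Its \emph{Weil polynomial} is the characteristic polynomial of Frobenius, and can be written as $x^g R(x+q/x)$; we call $R$ the \emph{real Weil polynomial}. The $2g$ roots of the Weil polynomial are the \emph{eigenvalues} of $A$. They have absolute value $\sqrt{q}$, and extending scalars to $\FF_{q^M}$ raises them to the $M$-th power. The \emph{slopes} of $A$ are the values taken on the eigenvalues by a $p$-adic valuation $v$ of $\overline{\QQ}$ with $v(q)=1$. We call $A$ \emph{ordinary} if every slope is $0$ or $1$.

We need the following standard facts. Parts (a)--(c) are contained in the Honda--Tate theorem \cite[Theorems~8 and~9]{waterhouse-milne}; for (d), see \cite[Theorem~4.1]{manin}.

\begin{theorem} \label{T:HT}
Let $A$ be a simple abelian variety over $\FF_q$.
\begin{enumerate}
\item[(a)] The Weil polynomial of $A$ is a power of an irreducible polynomial. Another simple abelian variety over $\FF_q$ is isogenous to $A$ if and only if it shares an eigenvalue with $A$.
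\item[(b)] If $A$ is ordinary, then its Weil polynomial is irreducible.
\item[(c)] If $q$ is a square and $\sqrt{q}$ is an eigenvalue of $A$, then $\dim A = 1$.
\item[(d)] If $\lambda$ is a slope of multiplicity $h$, then so is $1-\lambda$, and $h\lambda \in \ZZ$.
\end{enumerate}
\end{theorem}

\begin{lemma} \label{L:isotypic}
Let $A$ be a simple abelian variety over $\FF_q$ with eigenvalue $\alpha$. Then $A_{\overline{\FF}_q}$ is isogenous to $B^f$ for some simple $B$, and the following hold.
\begin{enumerate}
\item[(a)] If $A$ is ordinary, then $f$ is the number of conjugates $\alpha'$ of $\alpha$ for which $\alpha'/\alpha$ is a root of unity.
\item[(b)] If $\alpha^2/q$ is a root of unity, or if $A$ is ordinary and some positive power of $\alpha$ lies in a quadratic field, then $\dim B = 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $M$ sufficiently divisible, the simple factors of $A_{\FF_{q^M}}$ stay simple over $\overline{\FF}_q$. Each has $\alpha^M$ as an eigenvalue, so they are all isogenous to a single $B_0$. If $A$ is ordinary, then $A$ and $B_0$ have irreducible Weil polynomials, so $f$ counts the conjugates $\alpha'$ with $(\alpha')^M = \alpha^M$. This gives (a). For (b), apply part (c) or (b) of Theorem~\ref{T:HT} to $B_0$.
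\end{proof}

\section{The Madan--Pal varieties}
\label{sec:MP}

For $n \geq 1$, put
\[
P_n(x) = \prod_s \bigl(x^2 - (4+s)x + 1\bigr),
\]
where $s$ runs over the distinct values of $\eta + \eta^{-1}$ for $\eta$ a root of unity of order $n$. The variety $A_n$ is, by definition, an abelian variety over $\FF_2$ whose real Weil polynomial is $P_n(3-x)$ \cite{madan-pal}. Thus $\dim A_n = \phi(n)$ for $n \geq 3$.

\begin{lemma} \label{L:eigenvalues}
The eigenvalues of $A_n$ are the roots of the polynomials
\[
F_\eta(x) = x^2 + (\eta-1)x - 2\eta,
\]
where $\eta$ runs over the roots of unity of order $n$.
\end{lemma}
\begin{proof}
None of $0,1,2$ is an eigenvalue or a root of any $F_\eta$. For any other $\alpha \in \CC$, set $a = \alpha - 1$, $b = 2/\alpha - 1$, and $u = 3 - \alpha - 2/\alpha$. Then $ab = u$ and $a + b = 1-u$, so
\[
\frac{a}{b} + \frac{b}{a} = u + \frac{1}{u} - 4.
\]
Hence $P_n(u) = 0$ if and only if $a/b$ is a root of unity $\eta$ of order $n$. The equation $a = \eta b$ is the same as $F_\eta(\alpha) = 0$.
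\end{proof}

From now on, whenever $\alpha$ is an eigenvalue of $A_n$, we write $\eta$ for the root of unity with $F_\eta(\alpha) = 0$. Since $\alpha\overline{\alpha} = 2$, we have
\begin{equation} \label{eq:basic}
\alpha - 1 = \eta(\overline{\alpha} - 1);
\end{equation}
in particular, $\eta \in \QQ(\alpha)$.

\begin{lemma} \label{L:slopes}
If $n$ has an odd prime factor, then $A_n$ is ordinary. If $n \in \{1,2,4\}$, then all slopes of $A_n$ equal $1/2$. If $n = 2^m$ with $m \geq 3$, then all slopes of $A_n$ equal $1/\phi(n)$ or $1 - 1/\phi(n)$.
\end{lemma}
\begin{proof}
By the Newton polygon of $F_\eta$, its roots have valuations $\lambda$ and $1-\lambda$, where $\lambda = \min\{v(\eta-1), 1/2\}$. Now $v(\eta - 1)$ is $0$ if $n$ has an odd prime factor, $1/\phi(n)$ if $n = 2^m > 1$, and $\infty$ if $n=1$.
\end{proof}

Seven values of $n$ play a special role. The factorizations in Table~\ref{table:small} are well known (see \cite[\S 4]{dwk}) and can be checked by expanding.

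\begin{table}[ht]
\begin{tabular}{c|c|c}
$n$ & $P_n(x)$ & $\dim A$ \\ \hline
1 & $x^2 - 6x + 1$ & 2 \\
2 & $(x-1)^2$ & 1 \\
3 & $x^2 - 3x + 1$ & 2 \\
4 & $x^2 - 4x + 1$ & 2 \\
6 & $x^2 - 5x + 1$ & 2 \\
7 & $(x^3 - 5x^2 + 6x - 1)(x^3 - 6x^2 + 5x - 1)$ & 3 \\
30 & $(x^4 - 8x^3 + 14x^2 - 7x + 1)(x^4 - 7x^3 + 14x^2 - 8x + 1)$ & 4
\end{tabular}
\medskip
\caption{The dimension of a simple factor $A$ of $A_n$ for seven values of $n$.}
\label{table:small}
\end{table}

\begin{lemma} \label{L:small}
The dimensions in Table~\ref{table:small} are correct. If $\alpha$ is an eigenvalue of $A_n$ with $n \in \{3,6,7,30\}$, then $\alpha \in \Qab$; for $n \in \{7, 30\}$, we even have $\QQ(\alpha) = \QQ(\eta)$.
\end{lemma}
\begin{proof}
For $n \in \{1,3,4,6\}$, the polynomial $P_n$ is irreducible, so $A_n$ is simple. For $n=2$, the eigenvalues $1 \pm i$ are those of the elliptic curve $y^2 + y = x^3 + x + 1$. For $n \in \{7,30\}$, the factorization shows that $\alpha + 2/\alpha$ has degree at most $\phi(n)/2$, so $\alpha$ has degree at most $\phi(n)$. As $\eta \in \QQ(\alpha)$, we get $\QQ(\alpha) = \QQ(\eta)$, and Theorem~\ref{T:HT}(b) gives $\dim A = \phi(n)/2$. Finally, for $n \in \{3,6\}$, the discriminant $\eta(\eta + \eta^{-1} + 6)$ of $F_\eta$ is a root of unity times a rational number, and hence is a square in $\Qab$.
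\end{proof}

\section{Reduction to cyclotomic eigenvalues}

In view of Lemma~\ref{L:isotypic}(a), we must find the eigenvalues which differ from $\alpha$ by a root of unity. Outside $\Qab$, this is immediate.

\begin{lemma} \label{L:noncyclotomic}
Let $\alpha \notin \Qab$ be an eigenvalue of $A_n$. Then $\alpha$ and $-\alpha/\eta$ are distinct and conjugate. No other multiple of $\alpha$ by a root of unity is an eigenvalue of any $A_{n'}$.
\end{lemma}
\begin{proof}
The polynomial $F_\eta$ is irreducible over $\Qab$. So $\alpha$ is conjugate to its other root $-\eta\overline{\alpha}$, whose complex conjugate is $-\alpha/\eta$. We have $\eta \neq -1$ because $F_{-1}$ has roots $1 \pm i$.

Suppose that $F_{\eta'}(\zeta\alpha) = 0$ for roots of unity $\zeta, \eta'$. Then $F_{\eta'}(x)$ and $\zeta^2 F_\eta(x/\zeta)$ both equal the minimal polynomial of $\zeta\alpha$ over $\Qab$, so
\[
\eta' - 1 = \zeta(\eta - 1), \qquad \eta' = \zeta^2\eta.
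\]
Eliminating $\eta'$ gives $(\zeta - 1)(\zeta\eta + 1) = 0$.
\end{proof}

\section{Squaring on a semicircle}

To treat the eigenvalues in $\Qab$, we use one fact about the map $w \mapsto w^2$ on the unit circle. By a \emph{cycle} we mean a periodic orbit of this map.

\begin{lemma} \label{L:semicircle}
An open semicircle $I$ contains at most one cycle.
\end{lemma}
\begin{proof}
Let $W \subset I$ be a nonempty finite union of cycles, so that squaring permutes $W$. List its points as $w_1, \dots, w_r$ in counterclockwise order along $I$. For $w \in W$, let $\ell(w) > 0$ be the length of the counterclockwise arc from $w$ to the next point of $W$.

For $i < r$, the arc from $w_i$ to $w_{i+1}$ lies in $I$, where squaring is injective. Its image is therefore an arc from $w_i^2$ to $w_{i+1}^2$, twice as long, with no point of $W$ in its interior. That is, $\ell(w_i^2) = 2\ell(w_i)$ for $i<r$. Since $\ell$ cannot double at every step of a cycle, every cycle in $W$ contains $w_r$.
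\end{proof}

\section{Finding the cyclotomic eigenvalues}

Throughout this section, $n$ has an odd prime factor and $\alpha$ is an eigenvalue of $A_n$ lying in $\Qab$. Put $K = \QQ(\alpha)$ and $z = -\alpha^2/\eta$. Squaring the relation $\alpha - \eta\overline{\alpha} = 1 - \eta$ from \eqref{eq:basic} and dividing by $-\eta$, we get
\begin{equation} \label{eq:z}
z + \overline{z} = -2 - \eta - \eta^{-1}, \qquad z\overline{z} = 4.
\end{equation}
By Lemma~\ref{L:slopes}, each prime of $K$ above $2$ divides exactly one of $z$ and $\overline{z}$.

Since $K/\QQ$ is abelian, its automorphisms commute with complex conjugation, and the primes above $2$ share one decomposition group $D \subseteq \Gal(K/\QQ)$. As $\alpha$ divides $2$, each $\tau \in D$ fixes the ideal $(\alpha)$. Thus $\tau(\alpha)/\alpha$ is a unit whose conjugates have absolute value $1$, and so
\begin{equation} \label{eq:multiplier}
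\tau(\alpha)/\alpha \mbox{ is a root of unity for every } \tau \in D.
\end{equation}

\begin{lemma} \label{L:unramified}
The field $K$ is unramified at $2$.
\end{lemma}
\begin{proof}
The discriminant $(\eta-1)^2 + 8\eta$ of $F_\eta$ is prime to $2$, so $K/\QQ(\eta)$ is unramified above $2$. It remains to show that $4 \nmid n$.

If $4 \mid n$, then $\eta \mapsto -\eta$ defines an automorphism of $\ZZ[\eta]$ which is trivial modulo $2$, and which therefore extends to some $\tau \in D$. By \eqref{eq:multiplier}, $\tau(z) = \zeta z$ for a root of unity $\zeta$. Adding the first equation of \eqref{eq:z} to its image under $\tau$ gives
\[
(1 + \zeta)(z + \zeta^{-1}\overline{z}) = -4.
\]
The second factor is prime to $2$, so $1+\zeta$ is a nonzero multiple of $4$. This is impossible, as its conjugates have absolute value at most $2$.
\end{proof}

Hence $D$ is generated by the Frobenius automorphism $\sigma$, which satisfies $\sigma(x) \equiv x^2 \pmod{2}$ for every algebraic integer $x \in K$.

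\begin{lemma} \label{L:four values}
We have $z = \xi d$, where $\xi \in K$ is a root of unity of odd order and either $d$ or $\overline{d}$ is one of the four numbers
\begin{equation} \label{eq:four}
\frac{\pm 3 + \sqrt{-7}}{2}, \qquad \frac{\pm 1 + \sqrt{-15}}{2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:multiplier}, $\sigma(\alpha) = \zeta\alpha$ for a root of unity $\zeta \in K$. Then $2 = \alpha\overline{\alpha}$ divides $\alpha^2 - \zeta\alpha$, so $\overline{\alpha}$ divides $\alpha - \zeta$. Writing $\delta = \alpha/\zeta$, we see that
\[
y = \frac{|\alpha - \zeta|^2}{2} = \frac{3 - (\delta + \overline{\delta})}{2}
\]
is an algebraic integer. Its conjugates lie between $(\sqrt{2}-1)^2/2 > 0$ and $(\sqrt{2}+1)^2/2 < 3$. By Kronecker's second theorem, $y - 2$ is conjugate to $2\cos(2\pi/m)$ for some $m$, and $-2 < 2\cos(2\pi/m) < 1$ forces $m \in \{3,4,5\}$. Therefore $\delta + \overline{\delta} \in \{\pm 1, \pm\sqrt{5}\}$, and $\delta^2 + \overline{\delta}{}^2 \in \{-3, 1\}$. As $|\delta^2| = 2$, it follows that $\delta^2$ equals $(-3 \pm \sqrt{-7})/2$ or $(1 \pm \sqrt{-15})/2$.

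Now $z = (-\zeta^2/\eta)\delta^2$. By Lemma~\ref{L:unramified}, $K$ contains no root of unity of order $4$, so $-\zeta^2/\eta = \pm\xi$ with $\xi$ of odd order. Take $d = \pm\delta^2$ with the same sign.
\end{proof}

\begin{theorem} \label{T:cyclotomic}
Under the hypotheses of this section, $n \in \{3,6,7,30\}$. Moreover, $d \in \QQ(\sqrt{-7})$ if $n \in \{6,7\}$, and $d \in \QQ(\sqrt{-15})$ if $n \in \{3,30\}$.
\end{theorem}
\begin{proof}
Replacing $\alpha$ with $\overline{\alpha}$ if necessary, we may assume that $d$ is listed in \eqref{eq:four}. We have $\sigma(\xi) = \xi^2$, and $\sigma(d) = d$ because $2$ splits in both $\QQ(\sqrt{-7})$ and $\QQ(\sqrt{-15})$. Thus
\[
\sigma^j(z) = \xi^{2^j} d \qquad (j \geq 0).
\]
By \eqref{eq:z}, every conjugate of $z$ has negative real part. So the cycle $\xi, \xi^2, \xi^4, \dots$ lies in the open semicircle
\[
\{w \in \CC : |w| = 1,\ \operatorname{Re}(wd) < 0\},
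\]
which depends only on $d$. By Lemma~\ref{L:semicircle}, $d$ determines this cycle. It therefore determines $z$ up to conjugacy, hence by \eqref{eq:z} also $\eta + \eta^{-1}$ up to conjugacy, and hence $n$.

Consequently, at most four values of $n$ satisfy the hypotheses of this section. By Lemma~\ref{L:small}, they are $3,6,7,30$.

For $n=3$ and $n=6$, equation \eqref{eq:z} gives $z = (-1 \pm \sqrt{-15})/2$ and $z = (-3 \pm \sqrt{-7})/2$ respectively. This identifies $\QQ(d)$, because $d$ and $z$ have a common power and no positive power of $z$ is real. For $n = 7$ and $n=30$, we have $d \in K = \QQ(\eta)$, and this field is unramified at $3$ and at $7$ respectively.
\end{proof}

\section{Geometric decompositions}
\label{sec:decompositions}

It remains to put the cases together.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\alpha$ be an eigenvalue of $A$, and take $B$ and $f$ as in Lemma~\ref{L:isotypic}.

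Suppose first that $n$ has an odd prime factor, so that $A$ is ordinary. If $n \notin \{3,6,7,30\}$, then $\alpha \notin \Qab$ by Theorem~\ref{T:cyclotomic}, and Lemmas~\ref{L:noncyclotomic} and~\ref{L:isotypic}(a) give $f = 2$. If $n \in \{3,6,7,30\}$, then a power of $\alpha$ lies in a quadratic field by Lemmas~\ref{L:small} and~\ref{L:four values}. So $\dim B = 1$ by Lemma~\ref{L:isotypic}(b), and $f = \dim A$, which is $2,2,3,4$ respectively by Table~\ref{table:small}.

Suppose next that $n \in \{1,2,4\}$. By Lemma~\ref{L:slopes}, $\alpha^2/2$ is an algebraic integer. Its conjugates have absolute value $1$, so it is a root of unity. Again $\dim B = 1$ and $f = \dim A$, which is $2,1,2$ respectively.

Suppose finally that $n = 2^m$ with $m \geq 3$, and put $g = \phi(n) \geq 4$. By Lemma~\ref{L:slopes} and Theorem~\ref{T:HT}(d), applied over a finite field of definition, $B$ has the slopes $1/g$ and $1 - 1/g$ with multiplicity $\dim B$ each, and $g$ divides $\dim B$. But $f \dim B = \dim A \leq \dim A_n = g$. Hence $f = 1$, and $A$ is isogenous to $A_n$.
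\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
By Theorem~\ref{T:HT}(a), the group in question is nonzero if and only if $X_1$ and $X_2$ have eigenvalues $\alpha_1$ and $\alpha_2$ whose ratio is a root of unity. This holds if $n_1, n_2 \in \{1,2,4\}$, as each $\alpha_i^2/2$ is then a root of unity. It also holds if $n_1$ and $n_2$ both lie in $\{3,30\}$ or both lie in $\{6,7\}$. Indeed, by Theorem~\ref{T:cyclotomic}, the corresponding numbers $d$ then agree up to sign and complex conjugation.

Conversely, suppose that $\alpha_1/\alpha_2$ is a root of unity, so that $X_1$ and $X_2$ share a slope. Lemma~\ref{L:slopes} leaves three possibilities. The first is $n_1, n_2 \in \{1,2,4\}$. The second is $n_1 = n_2 = 2^m$ with $m \geq 3$; this is excluded because $A_{2^m}$ is simple. In the third, both $n_i$ have odd prime factors. Since $\alpha_1$ and $\alpha_2$ are not conjugate, Lemma~\ref{L:noncyclotomic} shows that both lie in $\Qab$. They have a common power, which is not real by ordinarity, so the two fields $\QQ(d)$ coincide. We conclude by Theorem~\ref{T:cyclotomic}.
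\end{proof}

\section{An additional consequence}
\label{sec:additional}

We have not used the irreducibility theorem of \cite{robinson}, and it now follows at once. (We have not compared this argument with Robinson's, and make no claim that it is new.)

\begin{corollary}[Robinson]
The polynomial $P_n$ is irreducible unless $n \in \{2,7,30\}$.
\end{corollary}
\begin{proof}
We may assume that $n$ does not appear in Table~\ref{table:small}. If $n$ has an odd prime factor, then by Theorem~\ref{T:cyclotomic} an eigenvalue $\alpha$ of $A_n$ has degree $2\phi(n)$. So the root $3 - \alpha - 2/\alpha$ of $P_n$ has degree $\phi(n) = \deg P_n$. Otherwise $n = 2^m$ with $m \geq 3$, and we have seen that $A_n$ is simple. Then $P_n$ is a power of an irreducible polynomial, while its roots are distinct by its definition.
\end{proof}

\end{document}
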